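\documentclass{amsart}
\usepackage{amssymb}

\title[Horn's inequalities for Macdonald polynomials]{Horn's Inequalities for Macdonald and Koornwinder Polynomials of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\newcommand{\Horn}{\mathrm{Horn}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
A Weyl character can occur in the product of two others only if the three highest weights satisfy the generalized Horn inequalities. Kapovich, Leeb and Millson proved the same for Hall-Littlewood polynomials by means of affine buildings. In this paper, we prove that these inequalities govern the products of Macdonald polynomials of arbitrary type and of Koornwinder polynomials, both symmetric and non-symmetric, with all parameters free. It follows that the non-zero structure constants span exactly the Horn cone. This cannot be reduced to a statement about individual tensor product multiplicities, as an example of type $C$ shows. We also evaluate the structure constants on a family of faces of the cone, by a product formula which extends Macdonald's norm formula to three weights.
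\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\lambda$ of a root system \cite{mac} form a basis of its ring of Weyl group invariants, which interpolates between the Weyl characters, the Hall-Littlewood polynomials, and the Heckman-Opdam polynomials. They have non-symmetric companions $E_\mu$ \cite{che}, and a six-parameter version due to Koornwinder \cite{koo,sah}. Much more is known about their combinatorics in type $A$ than in the other types. For the expansion in monomials, the alcove walk formula of Ram and Yip \cite{ray} holds in every type. Lenart \cite{len} showed that grouping its terms leads in type $A$ to a formula like that of Haglund, Haiman and Loehr \cite{hhl}, and he began to carry this over to type $C$.

For the expansion of a product,
\begin{equation}\label{lr}
P_\lambda P_\mu=\sum_\nu f_{\lambda\mu}^\nu\,P_\nu\,,
\end{equation}
there is again an alcove walk formula, due to Yip \cite{yip}, which extends that of Schwer \cite{sch} for Hall-Littlewood polynomials. Its terms have both signs, and it does not tell us which $\nu$ occur. In two classical cases the answer is given, up to stretching, by the \emph{Horn cone}, which consists of the triples of adjoint orbits of a compact group whose sum contains $0$. For Weyl characters this comes from geometric invariant theory; see Klyachko \cite{kly}, Knutson-Tao \cite{knt}, Berenstein-Sjamaar \cite{bes}, and Belkale-Kumar \cite{bek}, where the inequalities defining the cone are also found. For Hall-Littlewood polynomials it is a theorem of Kapovich, Leeb and Millson \cite{klm} about triangles in buildings. Both proofs use a group, and no such group is known for general parameters.

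In this paper, we prove that the structure constants vanish outside the Horn cone, for every root system and for all parameters, including those of Koornwinder. The same holds for products of non-symmetric polynomials. For symmetric Jack polynomials, this vanishing is predicted by Stanley's positivity conjecture \cite[Conjecture 8.3]{sta}, according to which a structure constant must vanish whenever the Littlewood-Richardson coefficient does. Our concern is with the other types, where both positivity and the latter implication are false, and with the non-symmetric polynomials. We know of no earlier result of this generality in either direction. We also obtain a product formula on certain faces of the cone. In type $A$, product formulas for structure constants were found by Naqvi \cite{naq}, Matveev-Wei \cite{maw}, and Alexandersson-Mickler \cite{alm}.

Our method is uniform in the type. When the parameters are powers of $q$, Chalykh \cite{cha} wrote $P_\lambda$ as a sum of rational functions indexed by the Weyl group $W$. We extend this to $E_\mu$, so that a structure constant becomes a sum over $W^3$. Then we group the terms by cosets of parabolic subgroups, and show that each group vanishes, either by cancellation or by a degree count. The grouping is modeled on the use of Langlands' lemma in the Harder-Narasimhan recursion by Laumon and Rapoport \cite{lar}. The degree count is modeled on Kirwan's stratification \cite{kirbook} and on the proofs by Teleman \cite{tel} and Szenes-Vergne \cite{szv} that quantization commutes with reduction. The cancellation comes from Proposition \ref{cancel}, a statement about arbitrary functions on $W^3$, which takes the place of the missing group.

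The paper is organized as follows. Section \ref{secmain} contains the vanishing theorem, and Section \ref{secprod} the product formula. Section \ref{prelim} collects the background on Macdonald polynomials. In Section \ref{secsplit} we split these polynomials into $|W|$ pieces. In Section \ref{secbal} we show how to group a sum over $W^3$. In Section \ref{secproof} we apply this to the structure constants, and derive the two theorems.

\section{The support of a product of Macdonald polynomials}\label{secmain}

In this section we state the main theorem. Let $\Phi$ be a reduced irreducible root system spanning a Euclidean space $V$, with positive roots $\Phi^+$, simple roots $\alpha_i$ ($i\in I$), root lattice $Q$, and Weyl group $W$. Let $V^+$ be the closed dominant chamber, and let $\lambda^*:=-w_0\lambda$, where $w_0$ is the longest element of $W$. We treat two families at once; their definitions are recalled in Section \ref{prelim}.
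\begin{itemize}
\item[(M)] \emph{Macdonald polynomials.} Here $\Lambda$ is the weight lattice. The parameters are $q$ and $t_\alpha$, where $t_\alpha$ depends only on the length of $\alpha$. Either $q_\alpha:=q$ for all $\alpha$, or $q_\alpha:=q^{|\alpha|^2/|\gamma|^2}$ for all $\alpha$, where $\gamma$ is a short root.
\item[(K)] \emph{Koornwinder polynomials.} Here $\Phi$ has type $B_n$ and $\Lambda=Q=\Z^n$. The parameters are $q,t,u_0,u_0',u_1,u_1'$.
\end{itemize}
All parameters are indeterminates until further notice. Let $\Lambda^+:=\Lambda\cap V^+$. For $\lambda\in\Lambda^+$, let $U_\lambda$ be the span of the polynomials $E_\mu$ with $\mu\in W\lambda$. The group algebra of $\Lambda$ is the direct sum of the spaces $U_\lambda$, and $P_\lambda\in U_\lambda$.

Let $\g$ be the complex semisimple Lie algebra with root system $\Phi$, and let $K$ be the compact form of the corresponding simply connected group. Using the scalar product, we identify $V$ with the real span of the coroots in a Cartan subalgebra. Thus each $a\in V$ has an adjoint orbit $Ka\subset\g$, which consists of Hermitian elements.

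\begin{definition}
The \emph{Horn cone} is
\[\Horn(\Phi):=\{(a_1,a_2,a_3)\in (V^+)^3\::\:0\in Ka_1+Ka_2+Ka_3\}\,.\]
\end{definition}

The definition makes sense for reducible root systems too. The set $\Horn(\Phi)$ is a closed convex polyhedral cone \cite{kir,bes}. In type $A$ it is cut out by Horn's inequalities on the eigenvalues of three Hermitian matrices with sum zero.

\begin{theorem}\label{main}
In both cases {\rm (M)} and {\rm (K)}, for all $\lambda,\mu\in\Lambda^+$ we have
\[U_\lambda\cdot U_\mu\;\subseteq\bigoplus_{\nu\,:\,(\lambda,\mu,\nu^*)\in\Horn(\Phi)}U_\nu\,.\]
In particular, $f_{\lambda\mu}^\nu=0$ unless $(\lambda,\mu,\nu^*)\in\Horn(\Phi)$.
\end{theorem}

The theorem passes to every specialization or limit in which the polynomials remain finite. So it also applies to the symmetric and non-symmetric Heckman-Opdam polynomials with arbitrary non-negative multiplicities, and to the specializations at $q=0$ and at $t=0$.

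No smaller cone will do. Let $N_\Phi$ be the least common multiple of the coefficients of the highest root; it is $1$ in type $A$, and $2$ in types $B$, $C$, $D$.

\begin{corollary}\label{cone}
Let $\lambda,\mu,\nu\in\Lambda^+$ with $\lambda+\mu-\nu\in Q$. The following are equivalent:
\begin{enumerate}
\item $(\lambda,\mu,\nu^*)\in\Horn(\Phi)$;
\item $f_{N\lambda,N\mu}^{N\nu}\ne0$ for $N=N_\Phi$;
\item $f_{N\lambda,N\mu}^{N\nu}\ne0$ for some $N\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1). The saturation theorem for spherical Hecke algebras in \cite{klm} states that (1) implies (2) when $q=0$ and all $t_\alpha$ equal the inverse of a prime power. This gives the same implication for generic parameters in case (M). Case (K) specializes to case (M) of type $B_n$ at $u_0=t$, $u_0'=u_1=u_1'=1$.
\end{proof}

\begin{example}\label{exc}
Consider type $C_2$ with $q_\alpha=q$. Set $t_\alpha=q$ for short roots and $t_\alpha=u$ for long roots, and let $y_i:=x_i+x_i^{-1}$. The short roots contribute $(y_1-y_2)^2$ to the weight function, so $P_\lambda=\det(p_{\lambda_i+2-i}(y_j))/(y_1-y_2)$. Here $p_n$ are the monic Rogers polynomials, given by
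\[y\,p_n=p_{n+1}+\gamma_n\,p_{n-1}\,,\qquad \gamma_n=\frac{(1-q^n)(1-u^2q^{n-1})}{(1-uq^{n-1})(1-uq^n)}\,.\]
For $\omega=(1,1)$ we get $P_\omega=y_1y_2+\gamma_1$, and the recurrence gives
\[f_{\omega\omega}^\omega=\gamma_1-\gamma_2=\frac{(1-q)(u-q)(1+uq)}{(1-uq)(1-uq^2)}\,.\]
This is non-zero, although its value at $u=q$, a tensor product multiplicity, is zero. It also takes both signs for $q,u\in(0,1)$.
\end{example}

\section{A product formula on the boundary of the Horn cone}\label{secprod}

In this section we state an exact formula in case (M). Let $\langle f\rangle$ be the coefficient of $E_0=1$ in the expansion of $f$ in the basis $E_\mu$. Then $f_{\lambda\mu}^\nu=\langle P_\lambda P_\mu P_{\nu^*}\rangle/\langle P_\nu P_{\nu^*}\rangle$.

For a $W$-invariant function $n$ on $\Phi$, let $\rho_n:=\frac12\sum_{\alpha>0}n_\alpha\alpha$. Write formally $t_\alpha=q_\alpha^{k_\alpha}$, and let $(z;q)_m:=(1-z)\cdots(1-zq^{m-1})$. For $\alpha\in\Phi^+$ and $\lambda\in\Lambda^+$ we set
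\[b_\alpha(\lambda):=\frac{(t_\alpha z;q_\alpha)_m\,(q_\alpha z/t_\alpha;q_\alpha)_m}{(z;q_\alpha)_m\,(q_\alpha z;q_\alpha)_m}\,,\qquad m=\ip{\lambda}{\alpha^\vee}\,,\quad z=q_\alpha^{\ip{\rho_k}{\alpha^\vee}}\,.\]
Note that $z$ is a monomial in the parameters $t_\gamma$.

\begin{definition}
A triple $(w_1,w_2,w_3)\in W^3$ is \emph{extremal} if
\begin{itemize}
\item[(i)] $\Phi^+$ is the disjoint union of the three sets $\Phi^+\cap w_i\Phi^+$, and
\item[(ii)] $w_1a_1+w_2a_2+w_3a_3=0$ for some regular $a_1,a_2,a_3\in V^+$.
\end{itemize}
\end{definition}

Such decompositions of $\Phi^+$ appear in \cite{bek}, and in the work of Dimitrov and Roth \cite{dir} on cohomological components of tensor products.

\begin{theorem}\label{product}
Let $(w_1,w_2,w_3)$ be extremal, and let $\lambda_1,\lambda_2,\lambda_3\in\Lambda^+$ satisfy $\sum_iw_i\lambda_i=0$. Then
\[\langle P_{\lambda_1}P_{\lambda_2}P_{\lambda_3}\rangle=\prod_{i=1}^3\;\prod_{\alpha>0,\;w_i\alpha>0}b_\alpha(\lambda_i)\,.\]
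\end{theorem}

\begin{example}
The triple $(1,w_0,w_0)$ with the weights $(\lambda,\lambda^*,0)$ gives the norm formula $\langle P_\lambda P_{\lambda^*}\rangle=\prod_{\alpha>0}b_\alpha(\lambda)$ of Macdonald and Cherednik \cite{mac}. If $\nu=\lambda+w\mu$ is dominant, the triple $(w^{-1}w_0,w_0,w^{-1})$ with the weights $(\lambda^*,\mu^*,\nu)$ gives
\[f_{\lambda\mu}^\nu=\prod_{\alpha>0,\;w^{-1}\alpha<0}\frac{b_\alpha(\lambda)}{b_\alpha(\nu)}\,.\]
For minuscule $\mu$ this is the Pieri formula.
\end{example}

\section{Weight functions and Macdonald polynomials}\label{prelim}

\subsection{Weight functions}
Our references for this section are \cite[Chapters 4 and 5]{mac} and \cite{sah}. We write $x^\mu$ for the formal exponential of $\mu\in\Lambda$, and $\CT$ for the constant term.

An \emph{affine root} is a pair $(\alpha,n)\in\Phi\times\Z$. It is \emph{positive} if $n>0$, or if $n=0$ and $\alpha>0$. In case (K), put $q_\alpha:=q$ and $t_\alpha:=t$ for long roots, and $q_\alpha:=q^{1/2}$ for short roots. With $z:=q_\alpha^nx^\alpha$, we define
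\[c_{\alpha,n}:=\frac{(1-u_nz)(1+u_n'z)}{1-z^2}\quad\mbox{for short $\alpha$ in case (K)},\qquad c_{\alpha,n}:=\frac{1-t_\alpha z}{1-z}\quad\mbox{otherwise},\]
where the indices of $u$ and $u'$ are read modulo $2$. The denominator is $1-z^{\varepsilon_\alpha}$, which defines $\varepsilon_\alpha\in\{1,2\}$. The two weight functions are
\[\Delta:=\prod_{(\alpha,n)\;{\rm positive}}c_{\alpha,n}^{-1}\,,\qquad\nabla:=\prod_{\alpha\in\Phi,\;n\ge0}c_{\alpha,n}^{-1}\,.\]
Write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. The polynomials $P_\lambda$ are $W$-invariant, have the form $x^\lambda+\mbox{lower terms}$, and satisfy $\CT(P_\lambda(x)P_\mu(x^{-1})\nabla)=0$ for $\lambda\ne\mu$. The $E_\mu$ are the analogous basis for $\Delta$. Since $E_\mu$ is orthogonal to $1$ for $\mu\ne0$, we have
\begin{equation}\label{mean}
\langle f\rangle=\frac{\CT(f\Delta)}{\CT(\Delta)}\,,\qquad\mbox{and}\qquad\langle f\rangle=\frac{\CT(f\nabla)}{\CT(\nabla)}\quad\mbox{if $f$ is $W$-invariant}.
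\end{equation}
When all the parameters other than $q$ equal $1$, we have $E_\mu=x^\mu$.

\subsection{The affine Hecke algebra}
The reflection in $(\alpha,n)$ is the algebra automorphism
\[s_{\alpha,n}\::\:x^\mu\mapsto(q_\alpha^nx^\alpha)^{-\ip{\mu}{\alpha^\vee}}x^\mu\,.\]
If $(\alpha,n)$ is a simple affine root, this reflection permutes the other positive affine roots, so it fixes $c_{\alpha,n}\Delta$. The affine Hecke algebra $\mathbb H$ acts on Laurent polynomials. It is generated by the operators $c_{\alpha,n}(s_{\alpha,n}-1)$ for the simple affine roots, together with, in case (M), the elements $\pi$ of length zero in the extended affine Weyl group. Such an element fixes $\Delta$, and sends $x^\mu$ to a scalar multiple of $x^{\bar\pi\mu}$, where $\bar\pi\in W$.

The $E_\mu$ are eigenvectors of a commutative subalgebra of $\mathbb H$, with distinct eigenvalues. Moreover, each $E_\mu$ with $\mu\in W\lambda$ occurs in $P_\lambda$ with a non-zero coefficient \cite[Section 5.7]{mac}. Therefore
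\begin{equation}\label{cyclic}
U_\lambda\subseteq{\mathbb H}\,P_\lambda\,.
\end{equation}

\subsection{Integral specializations}\label{intspec}
We will give $q$ a value in $(0,1)$ and set $t_\alpha=q_\alpha^{k_\alpha}$, with positive integers $k_\alpha$. In case (K) we also make $u_0,u_0',u_1,u_1'$ positive integral powers of $q$, and for short $\alpha$ we let $k_\alpha$ be the sum of the four exponents. We call this an \emph{integral specialization} if, in addition,
\begin{equation}\label{kcone}
k_\alpha=A+B/|\alpha|^2\qquad\mbox{for some real $A>0$ and $B\ge0$}\,.
\end{equation}
This condition holds on a non-empty open cone of exponents. Hence the integral specializations are Zariski dense in the space of parameters. To prove an identity of rational functions, we may thus restrict to them, and we may discard those at which finitely many given rational functions have poles.

Fix an integral specialization. We have
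\[\prod_{n\ge0}c_{\alpha,n}^{-1}=\prod_{r\in R_\alpha}(1-rx^\alpha)\,,\]
where $R_\alpha$ is a set of $k_\alpha$ numbers $\pm q_\alpha^j$ with $j\ge0$. Negative numbers occur only if $\varepsilon_\alpha=2$, and exactly $\varepsilon_\alpha$ elements of $R_\alpha$ have absolute value $1$. Note that $\ip{\mu}{\alpha^\vee}$ is divisible by $\varepsilon_\alpha$ for all $\mu\in\Lambda$.

Let $m_\alpha:=k_\alpha-\varepsilon_\alpha$, and let $d_\alpha(z)$ be the monic polynomial with simple roots $R_\alpha\cup R_\alpha^{-1}$. Its degree is $2m_\alpha+\varepsilon_\alpha$. Consider the $W$-antisymmetric elements of $\C[\Lambda]$ given by
\[d:=x^{-\rho_k-\rho_m}\prod_{\alpha>0}d_\alpha(x^\alpha)\,,\qquad\delta:=x^{-\rho_\varepsilon}\prod_{\alpha>0}(x^{\varepsilon_\alpha\alpha}-1)\,.\]
Here $\delta$ is a Weyl denominator (of type $C_n$ in case (K)). For a non-negative $W$-invariant function $n$ on $\Phi$, define the $W$-invariant zonotope
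\[Z(n):=\sum_{\alpha>0}\left[-\tfrac12n_\alpha\alpha,\tfrac12n_\alpha\alpha\right].\]
For $\beta\in V^+$, the minimum of $\ip{\,\cdot\,}{\beta}$ on $Z(n)$ is $-\ip{\rho_n}{\beta}$. The following facts are read off from the products above. The function $\nabla$ is a non-zero multiple of $d\delta$. Both $\Delta$ and $\nabla$ are Laurent polynomials with Newton polytope $Z(2k)$. Both $\Delta/d$ and $\nabla/d$ are Laurent polynomials with Newton polytope $Z(\varepsilon)$. We also recall that $\CT(\Delta)$ and $\CT(\nabla)$ are non-zero.

\section{Splitting a Macdonald polynomial over the Weyl group}\label{secsplit}

An integral specialization is fixed throughout this section.

\subsection{Symmetric polynomials}
The following Weyl type formula is due to Chalykh \cite{cha}; see also \cite{chet}. We include a proof, in order to have the exact form needed in both of our cases.

\begin{proposition}\label{weyl}
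For each $\lambda\in\Lambda^+$ there is $\psi_\lambda\in\C[\Lambda]$ such that:
\begin{enumerate}
\item its exponents lie in $\lambda+\rho_k+Z(m)$, and $x^{\lambda+\rho_k+\rho_m}$ has coefficient $1$;
\item $\psi_\lambda-s_\alpha\psi_\lambda$ is divisible by $d_\alpha(x^\alpha)$ for each $\alpha\in\Phi^+$;
\item $P_\lambda=\sum_{w\in W}w(\psi_\lambda/d)$.
\end{enumerate}
\end{proposition}

Condition (2) is a separate condition on each coset of $\Z\alpha$. For a \emph{string} $\sum_{j=0}^Lg_jx^{\nu+j\alpha}$ of length $L$, it says that
\begin{equation}\label{string}
\sum_{j=0}^Lg_j\left(r^{\,j+\ip{\nu}{\alpha^\vee}}-r^{-j}\right)=0\qquad\mbox{for all $r\in R_\alpha\cup R_\alpha^{-1}$}\,.
\end{equation}

\begin{lemma}\label{descartes}
If $\ip{\nu}{\alpha^\vee}>0$ and {\rm (\ref{string})} has a non-zero solution, then $L\ge m_\alpha$.
\end{lemma}

\begin{proof}
We may take the $g_j$ real. The left side of (\ref{string}) is a non-zero Laurent polynomial $p(r)$, whose exponents lie in two disjoint blocks of $L+1$ consecutive integers. If $\varepsilon_\alpha=1$, it has $2m_\alpha+1$ positive roots, so $2m_\alpha+1\le2L+1$ by Descartes' rule of signs. If $\varepsilon_\alpha=2$, it has $2m_\alpha+2$ non-zero real roots. The polynomials $p(r)$ and $p(-r)$ together have at most $L$ sign changes within each block, and at most two between the blocks. So $2m_\alpha+2\le2L+2$.
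\end{proof}

The lemma applies to any string on an edge of $\lambda+\rho_k+Z(m)$ parallel to $\alpha$. Indeed, the edges of $Z(m)$ parallel to $\alpha$ have their midpoints in $\alpha^\perp$. Also $\ip{\rho_k}{\alpha^\vee}\ge k_\alpha$, because $\alpha^\vee$ involves a simple coroot of its own length. Thus every $\nu$ on such an edge has $\ip{\nu}{\alpha^\vee}\ge k_\alpha-m_\alpha>0$.

\begin{proof}[Proof of Proposition {\rm\ref{weyl}}]
\emph{Step} 1. Let $S:=\{\nu\::\:\rho_\varepsilon\le\nu\le\rho_\varepsilon+2\rho_m\}$. Write $dP_\lambda=\sum_w{\rm sgn}(w)\,w\psi$, where $\psi$ has strictly dominant exponents. The coefficient of $x^\nu$ in $\psi$ is proportional to the scalar product of $P_\lambda$ with the character $\delta^{-1}\sum_w{\rm sgn}(w)x^{w\nu}$. It therefore vanishes unless $\nu-\rho_\varepsilon\ge\lambda$. So the exponents of $\psi$ lie in $\lambda+S$.

Suppose that $\lambda+S+\Z\alpha$ misses $w(\lambda+S)$ for all $\alpha$ and all $w\ne1,s_\alpha$. Then $\psi-s_\alpha\psi$ is the part of $dP_\lambda$ lying on certain cosets of $\Z\alpha$, so $\psi$ satisfies (2). Our supposition can fail only within a bounded distance of finitely many proper subspaces of $V$. In particular, it holds on arbitrarily large boxes in $\Lambda^+$.

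\emph{Step} 2. Let $\mathcal O$ be the algebra generated by the functions $y_\alpha(\lambda):=q_\alpha^{\ip{\lambda}{\alpha^\vee}}$ on $\Lambda$, for $\alpha\in\Phi$. It is a Laurent polynomial ring in $|I|$ variables. For $x^\lambda\sum_{\nu\in S}g_\nu x^\nu$, the conditions (\ref{string}) form a linear system in the $g_\nu$ with coefficients in $\mathcal O$. Its minors of size $|S|$ vanish on arbitrarily large boxes, so they are zero. Choose a non-zero solution $g=\sum g_\nu x^\nu$ whose coefficients $g_\nu\in\mathcal O$ have no common factor.

Fix $\lambda\in\Lambda^+$. Let $\mathfrak p\subset\mathcal O$ be either zero, or generated by an irreducible element vanishing at $\lambda$. Let $\Pi$ be the Newton polytope of $g$ modulo $\mathfrak p$. We claim that
\[\Pi=\rho_k+Z(m)=\rho_\varepsilon+\sum_{\alpha>0}[0,m_\alpha\alpha]\,.\]

Let $\Theta$ be the set of positive roots $\alpha$ for which $y_\alpha$ is not constant modulo $\mathfrak p$. It omits no root if ${\mathfrak p}=0$, and at most one otherwise. By Lemma \ref{descartes} for large $\ip{\nu}{\alpha^\vee}$, the system for a string of length less than $m_\alpha$ has a non-zero solution for only finitely many values of $y_\alpha$. So, for $\alpha\in\Theta$ and generic $\beta\in\alpha^\perp$, the face of $\Pi$ in the direction $\beta$ is a segment parallel to $\alpha$ of length at least $m_\alpha|\alpha|$. It follows that the support function of $\Pi$, minus that of $\sum_{\alpha\in\Theta}[0,m_\alpha\alpha]$, is convex across each wall between its domains of linearity. Hence it is convex, and
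\[\Pi=\Pi'+\sum_{\alpha\in\Theta}[0,m_\alpha\alpha]\qquad\mbox{for some polytope $\Pi'$}\,.\]
If $\Theta=\Phi^+$, the bounds defining $S$ force $\Pi'=\{\rho_\varepsilon\}$, as claimed. Suppose that $\Theta$ omits $\alpha$. By the case ${\mathfrak p}=0$ we have $\Pi\subseteq\rho_k+Z(m)$, so $\Pi'\subseteq\rho_\varepsilon+[0,m_\alpha\alpha]$. For generic $\beta\in\alpha^\perp$, the face of $\Pi$ in the direction $\beta$ is thus a translate of $\Pi'$ lying on the corresponding edge of $\rho_k+Z(m)$. Since $y_\alpha\equiv y_\alpha(\lambda)$ modulo $\mathfrak p$, Lemma \ref{descartes} shows that it is the whole edge. This proves the claim.

\emph{Step} 3. By the claim, no irreducible factor of $g_{\rho_k+\rho_m}$ vanishes at $\lambda$. Evaluating $x^\lambda g$ at $\lambda$ and rescaling, we get $\psi_\lambda$ satisfying (1) and (2). The polynomials $d_\alpha(x^\alpha)$ for $\alpha>0$ are pairwise coprime. So the sum in (3) is a $W$-invariant Laurent polynomial, and it has the form $x^\lambda+\mbox{lower terms}$. Its scalar product with $P_\mu$ is proportional to $\CT(\psi_\lambda\,\delta\,P_\mu(x^{-1}))$. This is zero for $\mu<\lambda$, as all the exponents of $\psi_\lambda\delta$ are $\ge\lambda$. Hence the sum is $P_\lambda$.
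\end{proof}

\subsection{Non-symmetric polynomials}
Let $\mathcal A$ be the ring of fractions of $\C[\Lambda]$ whose denominators are products of polynomials in a single variable $x^\alpha$, $\alpha\in\Phi$. A fraction is \emph{regular along $\alpha$} if it can be written with no polynomial in $x^{\pm\alpha}$ in its denominator. By unique factorization, a fraction which is regular along several roots can be written without any of the corresponding factors.

For $\beta\in V$ and a Laurent polynomial $F$, let $\ord_\beta F$ be the minimum of $\ip{\nu}{\beta}$ over the exponents $\nu$ of $F$. This extends to a valuation on $\mathcal A$. Note that $\ord_\beta\,c_{\alpha,n}=0$.

\begin{definition}
A \emph{$\lambda$-splitting} of $f\in\C[\Lambda]$ is a family $(F_w)_{w\in W}$ in $\mathcal A$, with sum $f$, such that for all $w\in W$ and $\alpha\in\Phi$:
\begin{itemize}
\item[(S1)] $\Delta F_w$ lies in $\C[\Lambda]$ and has its exponents in $w(\lambda+\rho_k)+Z(k)$;
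\item[(S2)] $F_w+F_{s_\alpha w}$ is regular along $\alpha$.
\end{itemize}
\end{definition}

\begin{proposition}\label{split}
Every element of ${\mathbb H}\,P_\lambda$ has a $\lambda$-splitting.
\end{proposition}

\begin{proof}
By Proposition \ref{weyl}, the fractions $w(\psi_\lambda/d)$ form a $\lambda$-splitting of $P_\lambda$. Let $(F_w)$ be a $\lambda$-splitting of $f$. If $\pi$ has length zero, then $(\pi F_{\bar\pi^{-1}w})$ is one of $\pi f$. Now let $(\alpha,n)$ be a simple affine root, and write $c:=c_{\alpha,n}$, $\sigma:=s_{\alpha,n}$, $s:=s_\alpha$. We show that
\[F'_w:=c\,(\sigma F_{sw}-F_w)\]
is a $\lambda$-splitting of $c(\sigma-1)f$.

Condition (S2) along a root $\gamma\ne\pm\alpha$ follows from (S2) for $(F_w)$ along $\gamma$ and $s\gamma$. Along $\alpha$, the fraction $H:=F_w+F_{sw}$ is regular. Hence so is $F'_w+F'_{sw}=c(\sigma H-H)$, because $\sigma G-G$ is divisible by the denominator of $c$ for every $G\in\C[\Lambda]$.

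For (S1), let $G_w:=\Delta F_w$. The function $c\Delta$ is a $\sigma$-invariant Laurent polynomial, so
\[\Delta F'_w=\sigma(c\,G_{sw})-c\,G_w=c\Delta\cdot\sigma H-(1+\sigma)(c\,G_w)\,.\]
The first expression is regular along all $\gamma\ne\pm\alpha$. For the second one, write $c\,G_w=G/(1-z)$, where $1-z$ is the denominator of $c$. Since $\sigma z=z^{-1}$, we see that $(1+\sigma)(c\,G_w)=(G-z\,\sigma G)/(1-z)$ is a Laurent polynomial. So the second expression is regular along $\alpha$, and $\Delta F'_w\in\C[\Lambda]$. Finally, both $\sigma G_{sw}$ and $G_w$ have their exponents in $w(\lambda+\rho_k)+Z(k)$. Applying $\ord_\beta$ to the first expression, for every $\beta\in V$, shows the same for $\Delta F'_w$.
\end{proof}

\section{Grouping sums over triples of Weyl group elements}\label{secbal}

No Macdonald polynomials appear in this section. In Section \ref{subbal} we allow $\Phi$ to be reducible, for the sake of induction.

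\subsection{Balanced functions}\label{subbal}
For $J\subseteq I$, let $V_J$ be the span of the $\alpha_j$ with $j\in J$, and let $p_J$ be the orthogonal projection onto it. Let $\Phi_J$, $W_J$, and $K_J\subseteq K$ be the corresponding root system, Weyl group, and semisimple subgroup. A \emph{$J$-coset} is a set $o=W_Jv_1\times W_Jv_2\times W_Jv_3$, where we always take each $v_i$ of minimal length in its coset.

\begin{definition}
A function $h:W^3\to\C$ is \emph{balanced} if, for every $J$, every $J$-coset $o$, and every $i\in\{1,2,3\}$, the sum $\sum_{w\in o,\;w_i=u}h(w)$ is independent of $u\in W_Jv_i$.
\end{definition}

For $a\in(V^+)^3$ and $w\in W^3$, let $\xi_w(a):=w_1a_1+w_2a_2+w_3a_3$. Let $\xi^{(i)}$ be the coefficient of $\alpha_i$ in a vector $\xi$, and let $[\,\cdot\,]$ be the indicator of a condition. We define
\[\Psi(h,a):=\sum_{w\in W^3}h(w)\sum_{L\subseteq I}\frac{(-1)^{|I\setminus L|}}{|W_L|}\prod_{i\notin L}[\,\xi_w(a)^{(i)}>0\,]\,.\]
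With a $J$-coset $o$ we associate
\begin{gather*}
h_o(u):=h(u_1v_1,u_2v_2,u_3v_3)\quad(u\in W_J^3)\,,\\
a_o:=(p_Jv_ia_i)_{i=1,2,3}\,,\qquad\beta_o(a):=(1-p_J)\,\xi_v(a)\,.
\end{gather*}
The triple $a_o$ is dominant for $\Phi_J$, so $\Psi(h_o,a_o)$ is defined, relative to $\Phi_J$. If $h$ is balanced, then so is $h_o$. For $u\in W_J^3$ we have $\xi_{uv}(a)=\xi_u(a_o)+\beta_o(a)$. Since $K_J$ fixes $V_J^\perp$, we also have
\begin{equation}\label{levi}
a_o\in\Horn(\Phi_J)\quad\Longrightarrow\quad\beta_o(a)\in K_Jv_1a_1+K_Jv_2a_2+K_Jv_3a_3\,.
\end{equation}

\begin{proposition}\label{cancel}
If $h$ is balanced and $a\notin\Horn(\Phi)$, then $\Psi(h,a)=0$.
\end{proposition}

\begin{proof}
We use induction on $|I|$; for $I=\emptyset$ there is nothing to prove. If $a'$ is close to $a$, then for all $w$ and $i$
\[[\,\xi_w(a')^{(i)}>0\,]=[\,\xi_w(a)^{(i)}>0\,]+[\,\xi_w(a)^{(i)}=0\,]\,[\,\xi_w(a')^{(i)}>0\,]\,.\]
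Substitute this in $\Psi(h,a')$ and expand, letting $I\setminus J$ be the set of indices at which the second summand is chosen. For $i\notin J$, the coefficient $\xi_w^{(i)}$ is constant on each $J$-coset. Therefore
\[\Psi(h,a')=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\sum_{o\,:\,\beta_o(a)=0}\Psi(h_o,a_o)\prod_{i\notin J}[\,\xi_v(a')^{(i)}>0\,]\,,\]
where $o$ runs over $J$-cosets. In each term we have $a_o\notin\Horn(\Phi_J)$, by (\ref{levi}). So the terms with $J\ne I$ vanish by induction, and $\Psi(h,a')=\Psi(h,a)$. Thus $\Psi(h,\cdot\,)$ is locally constant on $(V^+)^3\setminus\Horn(\Phi)$.

Choose a linear form which is non-positive on $\Horn(\Phi)$ and positive at $a$. It is positive at one of $(a_1,0,0)$, $(0,a_2,0)$, $(0,0,a_3)$, say the first. Then $a_1\ne0$, and the segment from $a$ to $(a_1,0,0)$ misses $\Horn(\Phi)$. So we may assume that $a=(a_1,0,0)$. As $h$ is balanced, $\Psi(h,a)$ is now a multiple of
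\[\sum_{L\subseteq I}(-1)^{|I\setminus L|}\;\#\{W_Lu\in W_L\backslash W\::\:(ua_1)^{(i)}>0\mbox{ for all }i\notin L\}\,.\]
Up to sign, this is the reduced Euler characteristic of the full subcomplex of the Coxeter complex on the vertices lying in the open hemisphere $\ip{a_1}{\,\cdot\,}>0$. The hemisphere deformation retracts onto this subcomplex, by shrinking the barycentric coordinates of the other vertices. So the sum is zero.
\end{proof}

The function $\Psi$ is the same for $\Phi$ and for the dual root system $\Phi^\vee$, so it also vanishes outside $\Horn(\Phi^\vee)$. (The two cones are equal by \cite{klm}, but we do not need this.)

\begin{definition}
A \emph{type} of $a\in(V^+)^3$ is a pair $(J,o)$, where $o$ is a $J$-coset, such that $a_o\in\Horn(\Phi_J)\cap\Horn(\Phi_J^\vee)$ and $\ip{\beta_o(a)}{\alpha_i}>0$ for all $i\notin J$.
\end{definition}

For a type, $\beta_o(a)$ is dominant, and it is zero only if $J=I$.

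\begin{theorem}\label{group}
For every balanced $h$ and every $a\in(V^+)^3$, we have
\[\frac1{|W|}\sum_{w\in W^3}h(w)=\sum_{(J,o)\;\text{a type of}\;a}\Psi(h_o,a_o)\,.\]
\end{theorem}

\begin{proof}
Langlands' combinatorial lemma (see \cite[Section 6]{art} and \cite[Section 1.7]{law}) states that, for all $\xi\in V$ and $L\subseteq I$,
\[\sum_{L\subseteq J\subseteq I}(-1)^{|J\setminus L|}\prod_{i\in J\setminus L}[\,(p_J\xi)^{(i)}>0\,]\;\prod_{i\notin J}[\,\ip{\xi-p_J\xi}{\alpha_i}>0\,]=[\,L=I\,]\,.\]
Take $\xi=\xi_w(a)$, multiply by $h(w)/|W_L|$, and sum over $w$ and $L$. On the right we get $|W|^{-1}\sum_wh(w)$. On the left we get the sum of $\Psi(h_o,a_o)$ over all $(J,o)$ with $\ip{\beta_o(a)}{\alpha_i}>0$ for $i\notin J$. By Proposition \ref{cancel}, only the types contribute.
\end{proof}

\subsection{The defect of a type}
We return to irreducible $\Phi$, and let $k$ satisfy (\ref{kcone}). The \emph{defect} of a type $(J,o)$ of $a$ is
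\[e(o):=\ip{v_1\rho_k+v_2\rho_k+v_3\rho_k+\rho_k}{\beta_o(a)}\,.\]
It is a weighted version of the codimension of a stratum in \cite{kirbook}; compare also the criterion for Levi-movability in \cite{bek}. Recall that $\Gamma(a):=(Ka_1+Ka_2+Ka_3)\cap V^+$ is a convex polytope \cite{kir}.

\begin{lemma}\label{defect}
We have $e(o)\ge0$. If $e(o)=0$, then $\beta_o(a)$ is the point of $\Gamma(a)$ nearest to the origin.
\end{lemma}

\begin{proof}
Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. By (\ref{kcone}) we have $\rho_k=A\rho+\frac12B\rho^\vee$, with $A>0$ and $B\ge0$. So it is enough to prove the lemma with $\rho$ in place of $\rho_k$, and to apply the inequality to $\Phi^\vee$ as well.

Write $\beta:=\beta_o(a)$. By (\ref{levi}), there are $g_i\in K_J$ such that the elements $X_i:=g_iv_ia_i$ have sum $\beta$. Let $\bb$ be the standard Borel subalgebra, and let $\bb_i:=g_iv_i\bb$. The operator ${\rm ad}\,X_i$ is Hermitian, and it preserves $\bb_i$, where its eigenvalues are non-negative. Let $\g(\theta)$ be the $\theta$-eigenspace of ${\rm ad}\,\beta$, which is stable under $K_J$. If $\theta>0$ and $Y\in\g(-\theta)$ lies in all three $\bb_i$, then
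\[-\theta\,|Y|^2=\sum_i([X_i,Y],Y)\ge0\,,\]
so $Y=0$. In other words, the map
\begin{equation}\label{inj}
\g(-\theta)\longrightarrow\bigoplus_i\g(-\theta)/(\g(-\theta)\cap\bb_i)
\end{equation}
is injective. The dimension of its source is the number of roots $\alpha$ with $\ip{\alpha}{\beta}=\theta$. The dimension of the $i$th summand is the number of these roots lying in $v_i\Phi^+$. Multiplying by $\theta$ and summing over $\theta>0$, we get
\[\ip{2\rho}{\beta}\le\sum_i\;\sum_{\alpha\in\Phi^+\cap v_i\Phi^+}\ip{\alpha}{\beta}=\sum_i\ip{\rho+v_i\rho}{\beta}\,,\]
which is the desired inequality.

Suppose that equality holds, so that all the maps (\ref{inj}) are bijective. Let $G$ be the complexification of $K$, and $P\supseteq K_J$ the parabolic subgroup with Lie algebra $\bigoplus_{\theta\ge0}\g(\theta)$. The map $(g,p_1,p_2,p_3)\mapsto(gp_i\bb_i)_i$ from $G\times P^3$ to the variety of triples of Borel subalgebras is a submersion at the identity, so its image is dense. Since $G=KP$, the image consists of the $K$-translates of $\prod_iPv_i\bb$.

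For $y\in V^+$ and a Borel subalgebra $\bb'=g\bb$ with $g\in K$, put $X_y(\bb'):=gy$. If $y$ is a dominant weight, then $\ip{X_y(\bb')}{\beta}=(\beta\eta,\eta)$, where $\eta$ is a unit vector on the $\bb'$-stable line of the irreducible module of highest weight $y$. For $\bb'\in Pv_i\bb$, the vector $\eta$ is a sum of eigenvectors of $\beta$ with eigenvalues at least $\ip{v_iy}{\beta}$. So $\ip{X_y(\bb')}{\beta}\ge\ip{v_iy}{\beta}$, and by linearity this holds for all $y\in V^+$. Taking $y=a_i$ and summing, we obtain $|\sum_iX_{a_i}(\bb_i')|\ge|\beta|$ whenever $\bb_i'\in Pv_i\bb$. By $K$-invariance and density, this holds for all triples of Borel subalgebras. Hence every point of $\Gamma(a)$ has norm at least $|\beta|$, while $\beta\in\Gamma(a)$ by (\ref{levi}).
\end{proof}

\section{Compressing the triple products}\label{secproof}

We now combine the last two sections. Theorem \ref{main} will be a corollary of the following statement.

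\begin{theorem}\label{triple}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in(\Lambda^+)^3$ and $f_i\in U_{\lambda_i}$. If $\lambda\notin\Horn(\Phi)$, then $\langle f_1f_2f_3\rangle=0$.
\end{theorem}

\begin{proof}
By (\ref{mean}), (\ref{cyclic}), and Section \ref{intspec}, it suffices to prove that $\CT(\Delta f_1f_2f_3)=0$ at an integral specialization, for $f_i\in{\mathbb H}P_{\lambda_i}$. Choose a $\lambda_i$-splitting $(F^i_w)$ of $f_i$, by Proposition \ref{split}. Extend $\CT$ to $\mathcal A$ by expanding each denominator as a power series in $x^\alpha$ with $\alpha>0$. If $\beta\in V^+$, all the exponents $\nu$ in the expansion of $F$ satisfy $\ip{\nu}{\beta}\ge\ord_\beta F$. For $w\in W^3$, define
\[T_w:=\sum_{y\in W}y\left(\Delta\,F^1_{y^{-1}w_1}F^2_{y^{-1}w_2}F^3_{y^{-1}w_3}\right),\qquad h(w):=\CT(T_w)\,.\]
Then $yT_w=T_{yw}$ for $y\in W$, and $\sum_wh(w)=|W|\,\CT(\Delta f_1f_2f_3)$.

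We first check that $h$ is balanced, say for $i=1$. Given a $J$-coset $o$ and $u\in W_Jv_1$, consider
\[S_u:=\sum_{w\in o,\;w_1=u}T_w=\sum_{y\in W}y(\Delta F^1_{y^{-1}u})\prod_{i=2}^3\left(\sum_{w_i\in W_Jv_i}yF^i_{y^{-1}w_i}\right).\]
In each term, the first factor is a Laurent polynomial by (S1). The other two are regular along every $\alpha\in\Phi_J$ by (S2), as we see by pairing $w_i$ with $s_\alpha w_i$. So the denominator of $S_u$ involves only the $x^\alpha$ with $\alpha\in\Phi^+\setminus\Phi_J$. The group $W_J$ permutes these roots, so its action on $S_u$ commutes with the expansion. Hence $\CT(S_{yu})=\CT(yS_u)=\CT(S_u)$ for $y\in W_J$, as required.

Next we bound the degrees. By (S1), each summand of $T_w$ is a product of three Laurent polynomials with exponents in $w_i(\lambda_i+\rho_k)+Z(k)$, divided by $(y\Delta)^2$, whose Newton polytope is $Z(4k)$. For $\beta\in V^+$ this gives
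\[\ord_\beta T_w\ge\sum_i\ip{w_i(\lambda_i+\rho_k)}{\beta}+\ip{\rho_k}{\beta}\,.\]
In particular, let $(J,o)$ be a type of any $a\in(V^+)^3$. Since $\beta_o(a)$ is dominant and orthogonal to $V_J$, we conclude that
\begin{equation}\label{degree}
h_o=0\qquad\mbox{if}\qquad\ip{\beta_o(\lambda)}{\beta_o(a)}+e(o)>0\,.
\end{equation}

Now take $a=\lambda$. As $\lambda\notin\Horn(\Phi)$, every type has $J\ne I$, and thus $\beta_o(\lambda)\ne0$. By Lemma \ref{defect} and (\ref{degree}), we have $h_o=0$ for every type. Theorem \ref{group} gives $\sum_wh(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
A triple $(\kappa,\nu^*,0)$ lies in $\Horn(\Phi)$ only if $\kappa=\nu$. So Theorem \ref{triple} with $f_3=1$ shows that $U_\kappa$ is orthogonal to $U_{\nu^*}$ under the form $\langle fg\rangle$, for $\kappa\ne\nu$. The pairing between $U_\nu$ and $U_{\nu^*}$ is non-degenerate, because this is so when $E_\mu=x^\mu$. Hence the component of $f_1f_2$ in $U_\nu$ is zero if $\langle f_1f_2f_3\rangle=0$ for all $f_3\in U_{\nu^*}$. Now apply Theorem \ref{triple} again.
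\end{proof}

On the faces considered in Section \ref{secprod}, the same sum compresses to a single term.

\begin{proof}[Proof of Theorem {\rm\ref{product}}]
Fix an integral specialization, and let $w$ be the given extremal triple. For $u\in W^3$, we now set
\[T_u:=\nabla\prod_iu_i(\psi_{\lambda_i}/d)\,,\qquad h(u):=\CT(T_u)\,.\]
Again $yT_u=T_{yu}$, and (S1) holds with $\nabla$ in place of $\Delta$. So the proof of Theorem \ref{triple} shows that $h$ is balanced and satisfies (\ref{degree}).

By perturbing the regular triple in the definition of extremality, we find $a'\in(V^+)^3$ such that $\xi_w(a')$ is regular and dominant, and $\xi_u(a')\ne\xi_w(a')$ for $u\ne w$. Let $a:=\lambda+\tau a'$ with $\tau>0$ small. Then $\xi_w(a)=\tau\xi_w(a')$, and still $\xi_u(a)\ne\xi_w(a)$ for $u\ne w$. Condition (i) of extremality gives
\begin{equation}\label{rhosum}
w_1\rho_k+w_2\rho_k+w_3\rho_k+\rho_k=0\,.
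\end{equation}
Thus $(\emptyset,\{w\})$ is a type of $a$ with defect zero. By Lemma \ref{defect}, any type $(J,o)$ with defect zero has $\beta_o(a)=\xi_w(a)$. This vector is regular, so $J=\emptyset$, and then $o=\{w\}$. Every other type has positive defect. For small $\tau$ it also satisfies
\[\ip{\beta_o(\lambda)}{\beta_o(a)}=\ip{\beta_o(\lambda)}{\beta_o(\lambda)+\tau\beta_o(a')}\ge0\,.\]
By (\ref{degree}) and Theorem \ref{group}, we obtain
\[\frac1{|W|}\,\CT(\nabla P_{\lambda_1}P_{\lambda_2}P_{\lambda_3})=h(w)\,.\]

By (\ref{rhosum}) and $\sum_iw_i\lambda_i=0$, the lowest possible exponent in the expansion of $T_w$ is $0$. So $h(w)$ is a constant independent of $\lambda$, times the product over $i$ of the coefficients of $\psi_{\lambda_i}$ at the vertices $\lambda_i+\rho_k-w_i^{-1}\rho_m$.

To find these coefficients, we walk along edges of $\lambda_i+\rho_k+Z(m)$, starting at the highest vertex. The walk uses one edge in the direction $-\alpha$ for each $\alpha>0$ with $w_i\alpha>0$ (the edge is a point if $m_\alpha=0$). By Lemma \ref{descartes}, the system (\ref{string}) on such an edge has at most one solution up to a scalar, and both end coefficients of a non-zero solution are non-zero. So each step multiplies the coefficient by a non-zero number $G_\alpha(n)$, which depends only on $q_\alpha$, $k_\alpha$, and $n=\ip{\lambda_i+\rho_k}{\alpha^\vee}\ge k_\alpha$. Dividing by the case $\lambda=(0,0,0)$ and using (\ref{mean}), we get
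\begin{equation}\label{ratio}
\langle P_{\lambda_1}P_{\lambda_2}P_{\lambda_3}\rangle=\prod_{i=1}^3\;\prod_{\alpha>0,\;w_i\alpha>0}\frac{G_\alpha(\ip{\lambda_i+\rho_k}{\alpha^\vee})}{G_\alpha(\ip{\rho_k}{\alpha^\vee})}\,.
\end{equation}
It remains to identify $G_\alpha$, which we can do in rank one. For the triple $(1,w_0,w_0)$ and the weights $(j,j,0)$, the left side of (\ref{ratio}) is the squared norm $\gamma_1\cdots\gamma_j$ of a Rogers polynomial, with $\gamma_n$ as in Example \ref{exc} and $(q,u)$ replaced by $(q_\alpha,t_\alpha)$. Therefore
\[\frac{G_\alpha(n+1)}{G_\alpha(n)}=\frac{(1-t_\alpha q_\alpha^n)(1-q_\alpha^{n+1}/t_\alpha)}{(1-q_\alpha^n)(1-q_\alpha^{n+1})}\qquad\mbox{for $n\ge k_\alpha$}\,.\]
So the factors in (\ref{ratio}) are the $b_\alpha(\lambda_i)$. The theorem follows by Zariski density.
\end{proof}

\begin{remarks}
(1) Condition (\ref{kcone}) was used only in Lemma \ref{defect}. Zariski density removes it from all the results in Sections \ref{secmain} and \ref{secprod}.

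(2) We have not decided whether $N_\Phi$ can be replaced by $1$ in Corollary \ref{cone}. For Weyl characters this fails in type $C_2$, at the triple in Example \ref{exc}, but the Macdonald structure constant is non-zero there. It would be interesting to know whether, for generic parameters, $f_{\lambda\mu}^\nu\ne0$ whenever $(\lambda,\mu,\nu^*)\in\Horn(\Phi)$ and $\lambda+\mu-\nu\in Q$.
\end{remarks}

\end{document}
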